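\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{definition}{Definition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{problem}[definition]{Problem}
\newtheorem{claim}[definition]{Claim}
\newtheorem{conjecture}{Conjecture}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\qedd}{\hfill$\blacksquare$\medskip}
\newcommand{\MM}{{\sf MM}}
\newcommand{\PFA}{{\sf PFA}}
\newcommand{\BPFA}{{\sf BPFA}}
\newcommand{\ZFC}{{\sf ZFC}}
\newcommand{\SCH}{{\sf SCH}}
\newcommand{\GCH}{{\sf GCH}}
\newcommand{\CP}{{\sf CP}}
\newcommand{\GS}{{\sf GS}}
\newcommand{\PS}{{\sf PS}}
\newcommand{\w}{\omega}
\newcommand{\cf}{\mathrm{cof}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\HH}{{\mathcal H}}

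\begin{document}
\title{Saturated models of Martin's Maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Caicedo and Veli\v{c}kovi\'c conjectured that two models
$W\subseteq V$ of Martin's Maximum with the same cardinals have the
same $\w_1$-sequences of ordinals. We prove this for an arbitrary outer
model $V$, provided that $W$ satisfies a weak good scale principle,
which can be forced over any model of Martin's Maximum. We also prove
it for an arbitrary $W$, provided that countable sets have covers in
$W$ of bounded size. This includes all set forcing extensions. Two
problems of Viale are solved along the way. The conjecture without
either hypothesis remains open.
\end{abstract}

\noindent In this paper we ask to what extent Martin's Maximum ($\MM$)
determines the sets of size $\aleph_1$. Caicedo and Veli\v{c}kovi\'c
\cite{CV} proved that if $W\subseteq V$ are models of $\BPFA$ with the
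same $\w_2$, then $P(\w_1)\subseteq W$. They proposed that much more is
true (see \cite{viaCP,GT}):

\begin{conjecture}\label{conj}
If $W\subseteq V$ are models of $\MM$ with the same cardinals, then
$[Ord]^{\leq\w_1}\subseteq W$.
\end{conjecture}

\noindent Viale \cite{viaCP} used his covering property $\CP$ to show
that such a $W$ is right about countable cofinality, and that several
kinds of forcing cannot produce a counterexample. He later
\cite{viaMLQ} showed that $W$ is also right about cofinality $\w_1$
when all limit cardinals are strong limit. Under this arithmetic
assumption his results settle the conjecture for set forcing
extensions. The known cases thus restrict the way in which $V$ is
obtained from $W$.

\noindent Call a model $W$ of $\MM$ \emph{saturated} if the conjecture
holds for $W$ and \emph{every} outer model $V$. I know of no earlier
example of such a model. Our main result is that $W$ is saturated as
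soon as it satisfies a weak good scale principle $\GS$. It follows that
the model of Foreman, Magidor and Shelah is saturated when it is built
over a ground with partial squares, and that every model of $\MM$ has a
saturated extension. For an arbitrary $W$ we prove the conjecture
whenever the countable sets of $V$ have covers in $W$ of bounded size.
We also solve the two problems which close \cite{viaCP}. These results
fall short of the full conjecture, and the last section describes the
case that is left.

\noindent The proofs share one idea. Under $\MM$ every cardinal has a
subset of full size whose small subsets are all covered by $W$. If
covering fails at $\kappa$, a Skolem hull $X$ of such a set misses an
ordinal below $\kappa$. Since $W$ has the true cardinals, this gap
reappears above every cardinal $\mu$ as a long interval of cardinals
missed by $X$. As $X$ is large, it has to make up for the loss higher
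up, and this leaves traces in $W$. The use of such intervals is
borrowed from the work of Goldberg \cite{gol} on cardinal preserving
embeddings.

\noindent The paper is organized as follows. Section \ref{secMM}
contains the consequences of $\MM$ that we need. In section
\ref{secSAT} we state the theorems and derive their corollaries.
Section \ref{secCOF} deals with cofinality $\w_1$ and section
\ref{secHULL} builds the hulls. The covering theorems are proved in
sections \ref{secBAD} and \ref{secBDD}. The last section discusses the
limits of these arguments.

\noindent Throughout, $W$ is an inner model of $\ZFC$. We only use its
initial segments, so it need not be definable. Notions without a
superscript are computed in $V$. We say that $W$ is \emph{cardinal
correct} if it has the same cardinals as $V$. In that case $|y|^W=|y|$
for $y\in W$, and $(\lambda^\gamma)^W\leq\lambda^\gamma$. We write
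$S_\theta^\w$ for the set of ordinals below $\theta$ of countable
cofinality, and $\mu^{+\alpha}$ for the $\alpha$-th cardinal after
$\mu$.

\noindent Let $\nu$ be a singular cardinal of countable cofinality. A
\emph{scale} on $\nu$ is a sequence $(f_\alpha:\alpha<\nu^+)$ which is
increasing and cofinal modulo finite in a product $\prod_n\nu_n$, where
the $\nu_n$ are regular cardinals increasing to $\nu$. Scales always
exist \cite{she}. An ordinal $\gamma<\nu^+$ of uncountable cofinality
is \emph{good} if there are an unbounded $A\subseteq\gamma$ and $n<\w$
such that $(f_\alpha(m):\alpha\in A)$ is strictly increasing for all
$m\geq n$. Otherwise it is \emph{bad}.

\section{Martin's Maximum and diagonal reflection}\label{secMM}

\noindent Both $\MM$ and $\PFA$ imply $2^{\aleph_1}=\aleph_2$ and
$\SCH$ (see \cite{FMS,vel,viaCP}). In particular, under either axiom,
\begin{equation}\label{arith}
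\lambda^\gamma\leq\lambda^+\quad\mbox{whenever }2^\gamma\leq\lambda.
\end{equation}
A set $\mathcal S$ of countable sets is \emph{projective stationary} if
$\{x\in\mathcal S:x\cap\w_1\in T\}$ is stationary for every stationary
$T\subseteq\w_1$. Feng and Jech \cite{FJ} showed that under $\MM$, for
regular $\chi\geq\w_2$, every projective stationary subset of
$[H(\chi)]^\w$ contains a continuous $\in$-chain of elementary
submodels of length $\w_1$. The next lemma is a known consequence. We
include its proof, which uses a game of Veli\v{c}kovi\'c \cite{vel}.

\begin{lemma}\label{lemDIAG}
Assume $\MM$. Let $\theta\geq\w_2$ be regular and let $S_i$, for
$i<\w_1$, be stationary subsets of $S_\theta^\w$. There is an
increasing continuous sequence $(\beta_i:i<\w_1)$ in $\theta$ such that
$\beta_i\in S_i$ for club many $i$.
\end{lemma}

\proof Let $\mathcal S$ be the set of countable $x\subseteq\theta$ such
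that $x\cap\w_1\in\w_1$ and $\sup x\in S_{x\cap\w_1}$. We check that
$\mathcal S$ is projective stationary. Fix
$F:[\theta]^{<\w}\rightarrow\theta$ and a stationary $T\subseteq\w_1$.
In the game $G_i$, at round $n$ player I plays $\alpha_n<\theta$ and II
answers with $\eta_n\in[\alpha_n,\theta)$. Player II wins if the
$F$-closure of $i\cup\{\eta_n:n<\w\}$ meets $\w_1$ in $i$. The game is
open for I, hence determined.

Suppose that I has a winning strategy $\sigma_i$ for every $i\in T$.
Take a countable elementary submodel $N$ containing $F$ and
$(\sigma_j:j\in T)$, with $i=N\cap\w_1\in T$. If II's moves $\vec\eta$
so far lie in $N$, then
$\sup_{j\in T}\sigma_j(\vec\eta)\in N\cap\theta$. So II can play
against $\sigma_i$ inside $N$ and win, a contradiction.

Thus II has a winning strategy in $G_i$ for some $i\in T$. Choose
$\beta\in S_i$ above $\w_1$ and closed under $F$ and this strategy. If
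I plays a sequence cofinal in $\beta$, the resulting closure $x$ has
$x\cap\w_1=i$ and $\sup x=\beta$. So $x\in\mathcal S$.

Now take a continuous $\in$-chain $(N_i:i<\w_1)$ with $\theta\in N_i$
and $N_i\cap\theta\in\mathcal S$, and let $\beta_i=\sup(N_i\cap\theta)$.
For club many $i$ we have $N_i\cap\w_1=i$, and then $\beta_i\in S_i$.
\qed

\section{Saturated models of $\MM$}\label{secSAT}

\begin{definition}
Let $\tau$ be $\aleph_0$ or $\aleph_1$. A set $A\subseteq W$ is
\emph{$\tau$-covered} if each of its subsets of size at most $\tau$ is
contained in an element of $W$ of size at most $\aleph_1$.
\end{definition}

\noindent Subsets and finite unions of $\tau$-covered sets are
$\tau$-covered. If $W$ is cardinal correct, each element of $W$ of size
at most $\aleph_2$ is $\aleph_1$-covered, by the regularity of $\w_2$.

\begin{definition}
For an infinite cardinal $\mu$ and an ordinal $\kappa$,
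$\GS(\mu,\kappa)$ says that every cardinal $\nu\in(\mu,\mu^{+\kappa})$
of countable cofinality carries a scale whose bad points of cofinality
greater than $\mu$ form a nonstationary set. $\GS$ says that for every
$\kappa$ there is a $\mu$ such that $\GS(\mu,\kappa)$ holds.
\end{definition}

\noindent The principle places no demand on points of small cofinality,
which is where forcing axioms produce bad points. It follows from the
partial squares of Baumgartner (see \cite{CM}).

\begin{definition}
For infinite cardinals $\mu<\nu$, $\square_\nu^{>\mu}$ asserts that
there is a sequence $(C_\gamma:\gamma\in D)$ such that:
\begin{itemize}
\item[\it (i)] $D\subseteq\nu^+$ contains all ordinals below $\nu^+$ of
cofinality greater than $\mu$,
\item[\it (ii)] $C_\gamma$ is a club in $\gamma$ of order type at most
$\nu$,
\item[\it (iii)] if $\alpha<\gamma$ is a limit point of $C_\gamma$,
then $\alpha\in D$ and $C_\alpha=C_\gamma\cap\alpha$.
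\end{itemize}
$\PS$ says that for some $\mu$, $\square_\nu^{>\mu}$ holds for all
cardinals $\nu>\mu$.
\end{definition}

\begin{fact}\label{faPS}
$\PS$ implies $\GS$.
\end{fact}

\proof This is the usual construction of a good scale from a square
\cite{CFM}. Assume $\square_\nu^{>\mu}$ with $\cf(\nu)=\w$, and fix a
scale $(g_\alpha)$ in $\prod_n\nu_n$. Recursively choose
$f_\alpha\geq g_\alpha$ eventually above all earlier $f_\beta$, with
$f_\alpha(n)>\sup_{\beta\in C_\alpha}f_\beta(n)$ whenever $\alpha\in D$
and $\otp(C_\alpha)<\nu_n$. If $\cf(\gamma)>\mu$, then
$\otp(C_\gamma)<\nu$, and the limit points of $C_\gamma$ witness that
$\gamma$ is good. \qed

\noindent We can now state the results. The first two are the covering
theorems.

\begin{theorem}\label{thGS}
Assume $\MM$ and let $W$ be cardinal correct. If
$W\models\GS(\mu,\kappa)$ for some $\mu$, then $\kappa$ is
$\aleph_1$-covered.
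\end{theorem}

\begin{theorem}\label{thBDD}
Assume $\MM$ and let $W$ be cardinal correct. Suppose there is a
cardinal $\mu$ such that every countable set of ordinals is contained
in an element of $W$ of size at most $\mu$. Then every ordinal is
$\aleph_1$-covered.
\end{theorem}

\noindent Both depend on the next theorem. Together with Viale's result
on countable cofinality, it gives $\cf(\kappa)>\w_1$, and so answers
the first problem of \cite{viaCP}. For strong limit $\kappa$ it was
proved in \cite{viaMLQ}.

\begin{theorem}\label{thCOF}
Assume $\MM$. Let $\kappa>\w_1$ be a cardinal which is regular in $W$
and satisfies $(\kappa^+)^W=\kappa^+$. Then $\cf(\kappa)\neq\w_1$.
\end{theorem}

\noindent For countable sets, and with more squares in $W$, the proper
forcing axiom is enough.

\begin{theorem}\label{thPFA}
Assume $\PFA$. Let $W$ be cardinal correct and satisfy
$\square_\nu^{>\w_1}$ for all cardinals $\nu\geq\w_2$. Then every
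ordinal is $\aleph_0$-covered.
\end{theorem}

\begin{corollary}\label{corCONJ}
Let $W\subseteq V$ be models of $\MM$ with the same cardinals. Then
$[Ord]^{\leq\w_1}\subseteq W$ in each of the following cases:
\begin{itemize}
\item[\it (i)] $W\models\GS$,
\item[\it (ii)] all $\w$-sequences of ordinals of $V$ belong to a
single set-generic extension of $W$.
\end{itemize}
\end{corollary}

\proof Every ordinal is $\aleph_1$-covered. In case {\it (i)} this is
theorem \ref{thGS}. In case {\it (ii)} it is theorem \ref{thBDD}, with
$\mu$ an infinite bound on the size of the forcing. So a set $x$ of at
most $\aleph_1$ ordinals is contained in some $y\in W$ with
$|y|^W\leq\aleph_1$. Since $P(\w_1)\subseteq W$ by \cite{CV}, we get
$x\in W$. \qedd

\noindent Case {\it (ii)} includes all set forcing extensions, with no
assumption on cardinal arithmetic. Applied to the trivial forcing, it
shows that conjecture \ref{conj} is equivalent to its version for
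$\w$-sequences, the second conjecture of \cite{viaCP}.\footnote{This
last step is close to Magidor's covering theorem, which assumes that
$W$ satisfies $\GCH$ and computes all cofinalities correctly. See
\cite{BCGHP} for a discussion.} In the same way, theorem \ref{thPFA}
gives $[Ord]^\w\subseteq W$ when $W$ also satisfies $\BPFA$.

\begin{corollary}\label{corSAT}
\begin{itemize}
\item[\it (i)] If a model of $\MM$ is a set-generic extension or a
cardinal preserving extension of a model of $\PS$, then it is
saturated.
\item[\it (ii)] Every model of $\MM$ has a class forcing extension,
with no new $\w_1$-sequences of ordinals, which satisfies $\MM$ and
$\PS$ and is therefore saturated.
\end{itemize}
\end{corollary}

\proof {\it (i)} A partial square at $\nu$ remains one as long as $\nu$
and $\nu^+$ are preserved. So $\PS$ passes to both kinds of extension,
after raising $\mu$ above the size of the forcing in the first case.
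Now apply fact \ref{faPS} and corollary \ref{corCONJ}.

{\it (ii)} The forcing is standard (see \cite{CM}). First force $\GCH$
at all cardinals $\geq\w_2$ by the usual Easton iteration. Then iterate
with Easton support, over the cardinals $\nu\geq\w_2$, the poset adding
a $\square_\nu^{>\w_1}$-sequence by initial segments. This poset is
$(\nu+1)$-strategically closed. It is also $\w_2$-directed closed,
since a limit of cofinality at most $\w_1$ can be left out of $D$.
Under $\GCH$ the second iteration preserves cofinalities, so it forces
$\PS$. Every proper initial segment of these iterations is
$\w_2$-directed closed and so preserves $\MM$ \cite{lar}. Each rank of
the final model is already present in the extension by an initial
segment, so $\MM$ holds in the final model. \qedd

\section{$\MM$ and the ordinals of cofinality $\w_1$}\label{secCOF}

\noindent For a function $f$ with domain $\lambda^+$, let $T(f)$ be the
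set of $\xi$ such that $\{\beta\in S_{\lambda^+}^\w:f(\beta)=\xi\}$ is
stationary in $V$. This set need not belong to $W$, even if $f$ does.
The next lemma is Ulam's argument.

\begin{lemma}\label{lemULAM}
Let $\lambda$ be an uncountable cardinal with
$(\lambda^+)^W=\lambda^+$. There is $f:\lambda^+\rightarrow\lambda$ in
$W$ with $|T(f)|=\lambda$.
\end{lemma}

\proof In $W$ fix injections $e_\beta:\beta\rightarrow\lambda$ for
$\beta<\lambda^+$. For every $\xi<\lambda^+$ there is
$\zeta_\xi<\lambda$ such that $e_\beta(\xi)=\zeta_\xi$ for stationarily
many $\beta\in S_{\lambda^+}^\w$. Choose $\zeta<\lambda$ and
$\eta<\lambda^+$ such that $B=\{\xi<\eta:\zeta_\xi=\zeta\}$ has size
$\lambda$. Put $f(\beta)=e_\eta(\xi)$ if $\xi<\min(\beta,\eta)$ and
$e_\beta(\xi)=\zeta$, and put $f(\beta)=0$ if there is no such $\xi$.
Then $f\in W$ and $e_\eta[B]\subseteq T(f)$. \qed

\noindent{\bf Proof of theorem \ref{thCOF}:} Suppose that
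$(\kappa_i:i<\w_1)$ is increasing, continuous and cofinal in $\kappa$.
Let $f:\kappa^+\rightarrow\kappa$ be as in lemma \ref{lemULAM}, so that
$T(f)$ is unbounded in $\kappa$. Let $E$ be the set of
$\gamma<\kappa^+$ with $\cf^W(\gamma)=\kappa$. In $W$ choose increasing
continuous cofinal maps $c_\gamma:\kappa\rightarrow\gamma$ for
$\gamma\in E$.

The following claim is a weak form of the pseudo-Prikry sequence
theorems of D\v{z}amonja and Shelah \cite{DS} (see also \cite{LH}). It
does not require $\kappa$ to be strong limit.

\begin{claim}
There is $h:\w_1\rightarrow\w_1$ such that for every $\gamma\in E$,
$f(c_\gamma(\kappa_i))<\kappa_{h(i)}$ for all large enough $i$.
\end{claim}

\proof Since $\kappa$ is regular in $W$, for each $\alpha<\kappa^+$
there is $g_\alpha:\kappa\rightarrow\kappa$ in $W$ which eventually
dominates $f\circ c_\gamma$ for all $\gamma\in E\cap\alpha$. Let
$h_\alpha(i)$ be the least $j$ with $g_\alpha(\kappa_i)<\kappa_j$. As
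$2^{\aleph_1}=\aleph_2<\kappa^+$, a single function $h$ equals
$h_\alpha$ for unboundedly many $\alpha$. This $h$ works. \qed

For $i<\w_1$ choose $\xi_i\in T(f)$ above both $\kappa_i$ and
$\kappa_{h(i)}$. By lemma \ref{lemDIAG} there is an increasing
continuous sequence $(\beta_i:i<\w_1)$ in $\kappa^+$ with
$f(\beta_i)=\xi_i$ for club many $i$. Let $\gamma$ be its supremum.

If $\gamma\in E$, then $\beta_i=c_\gamma(\kappa_i)$ for club many $i$.
So $f(c_\gamma(\kappa_i))=\xi_i>\kappa_{h(i)}$ for club many $i$,
contradicting the claim.

If $\gamma\notin E$, there is a club $c\subseteq\gamma$ in $W$ with
$|c|^W<\kappa$. Then $f[c]$ is bounded in $\kappa$, because $\kappa$ is
regular in $W$. But $\beta_i\in c$ for club many $i$, so $f[c]$
contains $\xi_i$ for club many $i$. This is again a contradiction.
\qedd

\begin{corollary}\label{corBIG}
Assume $\MM$ and let $W$ be cardinal correct. Every uncountable
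cardinal $\lambda$ has an $\aleph_1$-covered subset of size $\lambda$.
\end{corollary}

\proof Let $f$ be as in lemma \ref{lemULAM}. We show that $T(f)$ is
$\aleph_1$-covered. Let $x\subseteq T(f)$ be nonempty and of size at
most $\aleph_1$. List it as $(\xi_i:i<\w_1)$ so that each element
occurs stationarily often. Lemma \ref{lemDIAG} gives an increasing
continuous sequence $(\beta_i:i<\w_1)$ with $f(\beta_i)=\xi_i$ for club
many $i$. Let $\gamma$ be its supremum. Then $\cf^W(\gamma)$ is a
cardinal of cofinality $\w_1$ which is regular in $W$, so it equals
$\w_1$ by theorem \ref{thCOF}. Let $c\in W$ be a club in $\gamma$ of
order type $\w_1$. Since $\beta_i\in c$ for club many $i$, we have
$x\subseteq f[c]$. \qed

\section{Covered substructures}\label{secHULL}

\noindent In this section we assume $\MM$ or $\PFA$, and that $W$ is
cardinal correct. Fix a regular $\chi$ much larger than all cardinals
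under discussion. Let $\HH=(H(\chi)^W,\in,\lhd)$, where $\lhd\in W$ is
a well ordering.

If $X\prec\HH$ and $\eta\in X$ is an ordinal, then $X$ contains a
bijection between $\eta$ and $|\eta|$. Hence
\begin{equation}\label{size}
|X\cap\eta|=|X\cap|\eta||.
\end{equation}
In particular, if $\nu\in X$ is an infinite cardinal, then every proper
initial segment of $X\cap\nu^+$ has size at most $|X\cap\nu|$.

\begin{definition}
$X\prec\HH$ is \emph{full} if $\w_2\subseteq X$ and every countable
subset of $X$ is contained in an element of $X$ of size at most
$\aleph_1$.
\end{definition}

\noindent A full $X$ contains the supremum of each countable set $x$ of
its ordinals. Indeed, if $x\subseteq y\in X$ and $|y|\leq\aleph_1$,
then the closure of $y\cap Ord$ is an element of $X$ of size at most
$\aleph_1$, and so it is a subset of $X$.

\begin{lemma}\label{lemHULL}
Every $\tau$-covered $A\subseteq H(\chi)^W$ is contained in a full
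$\tau$-covered $X\prec\HH$.
\end{lemma}

\proof We may assume $\w_2\subseteq A$. For $x\subseteq H(\chi)^W$, let
$y(x)$ be the $\lhd$-least set of size at most $\aleph_1$ which
contains $x$, if there is one. Let $X$ be the closure of $A$ under the
Skolem functions of $\HH$ and under the partial operation
$x\mapsto y(x)$ for countable $x$.

Call $Z\in W$ \emph{closed} if $Z\prec\HH$, $|Z|=\aleph_2$, and every
subset of $Z$ of size at most $\aleph_1$ which lies in $W$ belongs to
$Z$. Since $\aleph_2^{\aleph_1}=\aleph_2$ in $W$, every element of
$\HH$ of size at most $\aleph_1$ is a subset of a closed $Z$.

Let $Z$ be closed and let $x\subseteq Z$ be countable. As $Z$ is
$\aleph_1$-covered, there is $u\in W$ with $x\subseteq u\subseteq Z$
and $|u|\leq\aleph_1$. So $y(x)$ is defined. The set $v=u\cap y(x)$
belongs to $Z$, and $x\subseteq v\subseteq y(x)$. Hence
$y(x)=y(v)\in Z$. Thus $Z$ is closed under all the operations which
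generate $X$.

These operations have countable arity. So a subset of $X$ of size at
most $\tau$ is generated by a subset of $A$ of size at most $\tau$.
The latter is contained in a closed $Z$, and hence so is the former.
This shows that $X$ is $\tau$-covered. In particular $y(x)$ is defined
for all countable $x\subseteq X$, so $X$ is full. \qed

\begin{lemma}\label{lemGAP}
Let $X\prec\HH$ be full and let $\kappa\in X$ be an ordinal with
$\kappa\not\subseteq X$. Let $\kappa_0$ be the least ordinal not in $X$
and let $\kappa_1=\min(X\setminus\kappa_0)$. Then $\kappa_1$ is a
cardinal, $\kappa_0+\w<\kappa_1\leq\kappa$, and
$$
X\cap\mu^{+\kappa_1}\subseteq\mu^{+\kappa_0}
$$
for every infinite cardinal $\mu\in X$.
\end{lemma}

\proof We have $X\cap\kappa_1=\kappa_0<\kappa_1\leq\kappa$. If
$|\kappa_1|<\kappa_1$, then $|\kappa_1|\subseteq X$ and hence
$\kappa_1\subseteq X$, which is false. So $\kappa_1$ is a cardinal. It
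is uncountable, so $\kappa_0+\w<\kappa_1$. Now let $\alpha\in X$ with
$\mu\leq\alpha<\mu^{+\kappa_1}$, and write $|\alpha|=\mu^{+\zeta}$.
Since $W$ is cardinal correct, $\zeta$ is definable in $\HH$ from
$\alpha$ and $\mu$. So $\zeta\in X\cap\kappa_1=\kappa_0$, and
$\alpha<\mu^{+\kappa_0}$. \qed

\noindent The next lemma shows that a full $X$ which is small at one
cardinal and large higher up witnesses a form of Chang's conjecture in
between.

\begin{lemma}\label{lemCHANG}
Let $X\prec\HH$ be full. Let $\rho>\aleph_2$ be a cardinal of countable
cofinality, and let $\lambda$ be such that
$|X\cap\rho|<\rho<|X\cap\lambda|$. Then there is a cardinal $\nu\in X$
such that $\rho<\nu<\lambda$, $\cf^W(\nu)=\w$,
$$
|X\cap\nu|=\rho\quad\mbox{and}\quad\otp(X\cap\nu^+)=\rho^+.
$$
\end{lemma}

\proof Let $\nu$ be the supremum of the first $\rho$ ordinals of $X$.
Then $\rho<\nu<\lambda$, $\otp(X\cap\nu)=\rho$ and $\cf(\nu)=\w$. Since
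$X$ is full, $\nu\in X$ and $\cf^W(\nu)\leq\w_1$, so $\cf^W(\nu)=\w$.
By (\ref{size}) and the choice of $\nu$, it is a cardinal.

Let $P=[\nu]^{\leq\aleph_1}\cap W$. The set $X\cap\nu$ has more than
$\rho$ countable subsets, and each is contained in an element of
$X\cap P$. An element of $P$ has at most $\aleph_2<\rho$ countable
subsets. Hence $|X\cap P|>\rho$. By (\ref{arith}), $|P|^W\leq\nu^+$, so
$X$ contains an injection of $P$ into $\nu^+$. Therefore
$|X\cap\nu^+|>\rho$. Proper initial segments of $X\cap\nu^+$ have size
at most $\rho$, so its order type is $\rho^+$. \qed

\section{Bad points and partial squares}\label{secBAD}

\noindent{\bf Proof of theorem \ref{thGS}:} Suppose that $\kappa$ is
not $\aleph_1$-covered, and let $\mu$ be any infinite cardinal. We show
that $\GS(\mu,\kappa)$ fails in $W$.

Put $\lambda=\mu^{+\kappa}$. By corollary \ref{corBIG} and lemma
\ref{lemHULL} there is a full $\aleph_1$-covered $X\prec\HH$ with
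$\kappa,\mu\in X$ and $|X\cap\lambda|=\lambda$. Then
$\kappa\not\subseteq X$. Let $\kappa_0,\kappa_1$ be as in lemma
\ref{lemGAP}, and let $\rho=\mu^{+\kappa_0+\w}$. Since
$\rho<\mu^{+\kappa_1}\leq\lambda$, that lemma gives
$$
|X\cap\rho|\leq\mu^{+\kappa_0}<\rho<|X\cap\lambda|.
$$
Take $\nu$ from lemma \ref{lemCHANG}, and let
$\gamma=\sup(X\cap\nu^+)$. Then $\cf(\gamma)=\rho^+<\nu$. Hence
$\gamma<\nu^+$ and $\cf^W(\gamma)>\mu$.

The following argument is a familiar one. It was used for elementary
embeddings in \cite{BM} and \cite{GT}.

\begin{claim}
If $(f_\alpha:\alpha<\nu^+)\in X$ is a scale on $\nu$ in $W$, then
$\gamma$ is a bad point of it in $W$.
\end{claim}

\proof Suppose that $A$ and $n$ witness that $\gamma$ is good. In $V$
choose an increasing sequence $(\alpha_\iota:\iota<\rho^+)$ in $A$ and
ordinals $\eta_\iota\in X$ with
$\alpha_\iota<\eta_\iota<\alpha_{\iota+1}$. There is a single $m\geq n$
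such that
$$
f_{\alpha_\iota}(m)<f_{\eta_\iota}(m)<f_{\alpha_{\iota+1}}(m)
$$
for $\rho^+$ many $\iota$. For these $\iota$ the values
$f_{\eta_\iota}(m)$ are distinct, because $f_\alpha(m)$ increases along
$A$. They all belong to $X\cap\nu$, which has size $\rho$. This is a
contradiction. \qed

If $\GS(\mu,\kappa)$ held in $W$, then by elementarity $X$ would
contain a scale on $\nu$ and a club $C\subseteq\nu^+$ with no bad
points of cofinality greater than $\mu$ in the sense of $W$. But
$C\cap X$ is unbounded in $\gamma$, so $\gamma\in C$. This contradicts
the claim. \qedd

\noindent{\bf Proof of theorem \ref{thPFA}:} Suppose that $\kappa$ is
the least ordinal which is not $\aleph_0$-covered. Then $\kappa$ is a
cardinal of countable cofinality above $\aleph_2$, and
$\cf^W(\kappa)=\w$ by \cite[Corollary 28]{viaCP}. As in the last
section of \cite{viaCP}, $W$ contains a covering matrix for $\kappa^+$
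with entries of size less than $\kappa$, and this remains a covering
matrix in $V$. Since $\PFA$ implies $\CP$ \cite{viaCP}, there is an
unbounded $A\subseteq\kappa^+$ each of whose countable subsets is
contained in an entry. By the minimality of $\kappa$, the set $A$ is
$\aleph_0$-covered.

Let $X\supseteq A\cup\{\kappa\}$ be full and $\aleph_0$-covered. Then
$\kappa\not\subseteq X$, while $|X\cap\kappa|=\kappa$ by (\ref{size}).

\begin{claim}\label{clSQ}
If $\theta\in X$ is a cardinal and $|X\cap\theta|<\theta$, then
$|X\cap\theta^+|=|X\cap\theta|$.
\end{claim}

\proof Let $\sigma=|X\cap\theta|$, so $\aleph_2\leq\sigma<\theta$. If
the claim fails, then $\otp(X\cap\theta^+)=\sigma^+$. So
$\gamma=\sup(X\cap\theta^+)$ is below $\theta^+$ and has cofinality
$\sigma^+$. Take a $\square_\theta^{>\w_1}$-sequence of $W$ in $X$.
Then $C_\gamma$ is defined. Since $X$ is closed under countable
suprema, it contains $\sigma^+$ many limit points $\alpha<\gamma$ of
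$C_\gamma$. The ordinals $\otp(C_\alpha)=\otp(C_\gamma\cap\alpha)$ are
then $\sigma^+$ distinct elements of $X\cap\theta$, a contradiction.
\qed

Let $\kappa_0,\kappa_1$ be as in lemma \ref{lemGAP}. We have
$|X\cap\kappa_1|=|\kappa_0|<\kappa_1$, so $\kappa_1<\kappa$ and
$\rho=\kappa_1^{+\w}\leq\kappa$. By the claim and induction,
$|X\cap\kappa_1^{+n}|=|\kappa_0|$ for all $n$. So $|X\cap\rho|<\rho$,
and in particular $\rho<\kappa$. Lemma \ref{lemCHANG} with
$\lambda=\kappa$ now gives a cardinal $\nu\in X$ with
$|X\cap\nu|=\rho<\nu$ and $|X\cap\nu^+|=\rho^+$. This contradicts claim
\ref{clSQ}. \qedd

\section{Covers of bounded size}\label{secBDD}

\noindent We now prove theorem \ref{thBDD}. We may assume that $\mu$ is
infinite. Fix an ordinal $\kappa$, and choose a strong limit cardinal
$\nu>\kappa,\mu$ of countable cofinality with $\aleph_\nu=\nu$. By
corollary \ref{corBIG} and lemma \ref{lemHULL} there is a full
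$\aleph_1$-covered $X\prec\HH$ which contains $\kappa$, $\mu$ and $\nu$
and is unbounded in both $\nu$ and $\nu^+$. It is enough to show that
$\kappa\subseteq X$.

For a cardinal $\gamma\in X$, let $X[\gamma]$ be the union of the
ranges of all functions in $X$ with domain $\gamma\times\gamma$.

\begin{claim}
There is an infinite cardinal $\gamma\in X\cap\nu$ such that
$\nu\subseteq X[\gamma]$.
\end{claim}

\proof Let $(\nu_n:n<\w)$ be an increasing sequence of cardinals in
$X$, cofinal in $\nu$, with $\nu_0\geq\mu$. Suppose that for every $n$
there is $\xi_n\in\nu\setminus X[\nu_n]$. By (\ref{arith}), $X$
contains an enumeration $(s_\alpha:\alpha<\nu^+)$ of all functions from
$\mu$ to $\nu$ which lie in $W$. By the hypothesis of the theorem,
there is $\alpha$ such that all the $\xi_n$ are in the range of
$s_\alpha$.

Take $\eta\in X\cap\nu^+$ above $\alpha$ and $\nu$, and a bijection
$b:\nu\rightarrow\eta$ in $X$. Let $n$ be so large that
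$b^{-1}(\alpha)<\nu_n$. Define $F$ on $\nu_n\times\nu_n$ by
$F(\zeta,\iota)=s_{b(\zeta)}(\iota)$ if $\iota<\mu$, and
$F(\zeta,\iota)=0$ otherwise. Then $F\in X$ and $\xi_n$ is in the range
of $F$. This contradicts the choice of $\xi_n$. \qed

Fix such a $\gamma$ and suppose that $\kappa\not\subseteq X$. Let
$\kappa_0,\kappa_1$ be as in lemma \ref{lemGAP}. Choose a cardinal
$\lambda\in X$ with $2^\gamma\leq\lambda<\nu$, and put
$\theta=\lambda^{+\kappa_1}$. Then $\theta\in X$, and $\theta<\nu$
because $\aleph_\nu=\nu$.

By the claim, $\theta$ is the union of the ranges of the functions
$F:\gamma\times\gamma\rightarrow\theta$ which belong to $X$. By
elementarity, such an $F$ is determined by its restriction to
$X\cap(\gamma\times\gamma)$. This restriction takes its values in
$X\cap\theta$, which is contained in $\lambda^{+\kappa_0}$ by lemma
\ref{lemGAP}. Using (\ref{arith}) we get
$$
\lambda^{+\kappa_1}=\theta\leq(\lambda^{+\kappa_0})^\gamma\cdot\gamma
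\leq\lambda^{+\kappa_0+1}.
$$
This is impossible, since $\kappa_0+1<\kappa_1$. The proof of theorem
\ref{thBDD} is complete. \qedd

\section{The remaining case}

\noindent The proofs of theorems \ref{thGS} and \ref{thBDD} use the
correctness of cardinals far above the place where covering might fail.
The following well known example shows that correctness near that place
is not enough.

Assume $\MM$, and let $j:V\rightarrow M$ be an $I_2$ embedding with
critical point $\delta$. Thus $j(\lambda)=\lambda$ and
$V_\lambda\subseteq M$, where $\lambda$ is the supremum of the critical
sequence. Then $M\models\MM$. By Kunen's theorem
$V_{\lambda+1}\not\subseteq M$, so $[\lambda]^\w\not\subseteq M$. Yet
for $\alpha<\delta$ we have
$(\lambda^{+\alpha})^M=j(\lambda^{+\alpha})\geq\lambda^{+\alpha}$. So
$M$ has the true cardinals up to $\lambda^{+\delta}$.

\smallskip

\noindent One might also hope to prove the conjecture by showing that
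the two models agree on stationary sets. The second problem of
\cite{viaCP} asks whether this agreement can fail. It can, by a
familiar device of Kunen.

\begin{fact}
Every model of $\MM$ has generic extensions $W\subseteq V$ which
satisfy $\MM$, have the same cardinals and cofinalities, and disagree
about the stationarity of a subset of $S_{\w_2}^\w$.
\end{fact}

\proof Let $\mathbb S$ add a subset $S$ of $S_{\w_2}^\w$ by initial
segments. By a density argument, $S$ is stationary in the extension
$W$. Over $W$, let $\mathbb T$ shoot a club through the complement of
$S$ by closed bounded subsets, and let $V$ be the resulting model.

In $\mathbb S*\dot{\mathbb T}$ consider the conditions $(s,\check t)$
such that $s$ decides $S$ exactly on $\max(t)+1$ and leaves all points
of $t$ out of $S$. These conditions are dense. They form an
$\w_2$-directed closed poset, because at a limit stage the new top
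point can be added to $t$ and left out of $S$. So both $\mathbb S$ and
$\mathbb S*\dot{\mathbb T}$ are equivalent to $\w_2$-directed closed
posets of size $\aleph_2$. Hence both preserve cofinalities and $\MM$.
\qed

\noindent Our results leave the following case of conjecture
\ref{conj}. Suppose that $W\subseteq V$ is a counterexample and that
$\kappa$ is not $\aleph_1$-covered. By theorem \ref{thBDD}, for every
$\mu$ some countable set has no cover in $W$ of size $\mu$. By theorem
\ref{thGS}, \emph{every} interval $(\mu,\mu^{+\kappa})$ contains a
singular cardinal on which, in $W$, each scale has stationarily many
bad points of cofinality greater than $\mu$. I have not been able to
exclude this configuration, nor to construct it.

\begin{problem}
Can a model of $\MM$ in which $\GS$ fails acquire a new $\w$-sequence
of ordinals in an outer model of $\MM$ with the same cardinals?
\end{problem}

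\noindent Lemma \ref{lemDIAG} does not follow from $\PFA$, so the
following question also remains.

\begin{problem}
Does theorem \ref{thCOF} hold under $\PFA$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BM} J. Bagaria and M. Magidor. On $\w_1$-strongly compact
cardinals. \emph{J. Symbolic Logic} 79, 2014.

\bibitem{BCGHP} T. Benhamou, J. Cummings, G. Goldberg, Y. Hayut and
A. Poveda. Compactness phenomena in HOD and the optimality of Magidor's
covering theorem. arXiv:2608.24190.

\bibitem{CV} A. E. Caicedo and B. Veli\v{c}kovi\'c. The bounded proper
forcing axiom and well orderings of the reals. \emph{Math. Res. Lett.}
13, 2006.

\bibitem{CFM} J. Cummings, M. Foreman and M. Magidor. Squares, scales
and stationary reflection. \emph{J. Math. Log.} 1, 2001.

\bibitem{CM} J. Cummings and M. Magidor. Martin's Maximum and weak
square. \emph{Proc. Amer. Math. Soc.} 139, 2011.

\bibitem{DS} M. D\v{z}amonja and S. Shelah. On squares, outside
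guessing of clubs and $I_{<f}[\lambda]$. \emph{Fund. Math.} 148, 1995.

\bibitem{FJ} Q. Feng and T. Jech. Projective stationary sets and a
strong reflection principle. \emph{J. London Math. Soc.} 58, 1998.

\bibitem{FMS} M. Foreman, M. Magidor and S. Shelah. Martin's Maximum,
saturated ideals, and non-regular ultrafilters. Part I. \emph{Ann. of
Math.} 127, 1988.

\bibitem{gol} G. Goldberg. Some combinatorial properties of Ultimate
$L$ and $V$. arXiv:2007.04812.

\bibitem{GT} G. Goldberg and S. Thei. No cardinal correct inner model
elementarily embeds into the universe. arXiv:2411.01046.

\bibitem{LH} C. Lambie-Hanson. Pseudo-Prikry sequences.
arXiv:1707.09654.

\bibitem{lar} P. Larson. Separating stationary reflection principles.
\emph{J. Symbolic Logic} 65, 2000.

\bibitem{she} S. Shelah. \emph{Cardinal Arithmetic}. Oxford University
Press, 1994.

\bibitem{vel} B. Veli\v{c}kovi\'c. Forcing axioms and stationary sets.
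\emph{Adv. Math.} 94, 1992.

\bibitem{viaCP} M. Viale. A family of covering properties for forcing
axioms and strongly compact cardinals. arXiv:math/0703091.

\bibitem{viaMLQ} M. Viale. A family of covering properties.
\emph{Math. Log. Quart.} 54, 2008.

\end{thebibliography}
\end{document}
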